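\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\rt}{\tilde{\rho}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Changes of variables in Besov spaces\\ and extension of mappings to hyperbolic fillings}
\author{Claude}
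\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract.}
We characterize the measurable mappings which act boundedly, by composition, on
the fractional Sobolev space $W^{\theta,p}(\R^n)$, $1/p<\theta<1$. They are
exactly the boundary values of those mappings of the upper half-space which act
boundedly on the associated weighted first-order Sobolev space. The extension
can be chosen to satisfy a pointwise dilatation bound. The same holds for
mappings between doubling metric measure spaces and their hyperbolic fillings,
with different exponents on the two sides, provided that the source supports a
Poincar\'e inequality. On arbitrary doubling spaces, the extendable mappings are
those which act on metric space valued Besov functions. We construct a
homeomorphism of the Cantor set which preserves a Besov space but has no such
extension to the tree.}

\medskip
\noindent{\small \emph{Key words and phrases}: Besov space, Cantor set,
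composition operator, dilatation, extension, fractional Sobolev space,
hyperbolic filling, Poincar\'e inequality, trace, tree.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 46E35; Secondary: 30C65, 30L10, 46E36, 47B33.}

\section{Introduction}

The changes of variables which preserve first-order Sobolev spaces are well
understood. A homeomorphism $F$ between Euclidean domains acts boundedly on the
homogeneous space $W^{1,p}$ exactly when it is a Sobolev mapping with
$|DF|^p\le K|J_F|$. See Gol'dshtein--Gurov--Romanov~\cite{GGR} and, for two
different exponents, Vodop'yanov--Ukhlov~\cite{VU}. For the Besov spaces
$B^\theta_{p,p}=W^{\theta,p}$, $0<\theta<1$, there is no chain rule, and most
results concern the conformally invariant case $\theta p=n$. There the
admissible homeomorphisms are the quasisymmetric ones, see
Vodop'yanov~\cite{Vo}, Bourdaud--Sickel~\cite{BS},
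Koskela--Yang--Zhou~\cite{KYZ} and Koch--Koskela--Saksman--Soto~\cite{KKSS}.
For Ahlfors regular metric spaces, see also Bourdon--Pajot~\cite{BP} and
Lehrb\"ack--Shanmugalingam~\cite{LS}.

Much less is known for other exponents. They are considered in~\cite{Vo} and, on
the real line, in~\cite{BS}, while Hencl--Koskela~\cite{HeKo} and
Oliva--Prats~\cite{OP} study the action of mappings which are assumed to be
quasiconformal. To our knowledge, no necessary and sufficient condition has been
available when $1<\theta p<n$, even for homeomorphisms of $\R^n$. The natural
guess $|Df|^{\theta p}\le K|J_f|$ does not control the composition operator, see
Example~\ref{ex-local}.

Bj\"orn--Bj\"orn--Gill--Shanmugalingam~\cite{BBGS} obtained embeddings between
noncritical Besov spaces on Cantor sets by a geometric method. They identified
these spaces with traces of Sobolev spaces on trees, extended a given
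quasisymmetry to the trees, and applied the chain rule there. The purpose of
this paper is to show that on well connected spaces \emph{every} bounded
composition operator arises in this way.

Let us describe the result in $\R^n$. Let $1/p<\theta<1$, and let
$f:\R^n\to\R^n$ be a Borel mapping whose fibres have measure zero. No continuity
or injectivity is assumed. Recall that $W^{\theta,p}(\R^n)$ is the trace of the
Sobolev space on $\R^{n+1}_+$ with the weight $\mu(x,t)=t^{p(1-\theta)-1}$,
which for $p=2$ is the weight of Caffarelli--Silvestre~\cite{CS}. We prove in
Theorem~\ref{thm-Rn} that \emph{$u\mapsto u\circ f$ is bounded in the
$W^{\theta,p}$-seminorm if and only if $f$ is the boundary value of a piecewise
affine mapping $F:\R^{n+1}_+\to\R^{n+1}_+$ such that}
\begin{equation}\label{eq-intro}
  \sum_{\xi\in F^{-1}(\eta)}\frac{|DF(\xi)|^p}{|J_F(\xi)|}\,\mu(\xi)\le K\mu(\eta)
  \quad\text{\emph{for a.e.\ }}\eta\in\R^{n+1}_+.
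\end{equation}
The best constant $K$ is comparable to the $p$th power of the operator norm. For
$p=n+1$ and $\theta p=n$ the weight disappears, and \eqref{eq-intro} becomes the
quasiconformality inequality, with multiplicities counted. The theorem is thus a
counterpart of the extension theorems of Beurling--Ahlfors~\cite{BA} and
Tukia--V\"ais\"al\"a~\cite{TV} for the whole range $\theta p>1$. Unlike theirs,
our extension is in general not injective.

The underlying result, Theorem~\ref{thm-main}, concerns a mapping $f:Z\to W$
between complete doubling spaces and the induced operator
\[
  B^\theta_{p,p}(W)\longrightarrow B^\tau_{q,q}(Z),
  \quad 1<q\le p<\infty,\quad 0<\theta,\tau<1.
\]
If $\tau q>1$ and $Z$ supports a $\tau q$-Poincar\'e inequality, then this
operator is bounded if and only if $f$ extends to a mapping of finite dilatation
between the hyperbolic fillings. Another equivalent condition is that an
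explicit matrix with nonnegative entries is bounded. Nothing beyond doubling is
required of $W$. It follows that a bounded composition operator is automatically
bounded on functions with values in any metric space. When $q=p$, it also
remains bounded if $p$ is decreased while $\theta p$ and $\tau p$ are kept
fixed, see Corollary~\ref{cor-self}.

The proof has two parts. In Section~\ref{sect-ext} we show, for all doubling
spaces, that $f$ extends if and only if it acts boundedly on metric space valued
functions. This is analogous to the theorem of Thurston~\cite[Theorem~6]{Th} on
homotopy classes of mappings between finite graphs. Our proof is different, and
uses Gagliardo's converse~\cite{Ga} to the Schur test. The main difficulty is to
start from real-valued functions, whose contributions from different places may
cancel. In Section~\ref{sect-PI} we show that such cancellation cannot persist
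along a curve, and use the Poincar\'e inequality to find enough curves.

On Cantor sets the cancellation does occur. For $B^\theta_{2,2}$ on the boundary
of the binary tree, the extension theorem holds if and only if
$\theta\ge\frac12$, see Theorem~\ref{thm-Cantor}. The same is true on the real
line, so the restriction on $\theta p$ cannot be dropped. We do not settle the
borderline case $\theta p=1$ in $\R^n$, $n\ge2$.

\section{Notation and preliminaries}

Throughout the paper, $Z$ and $W$ are complete metric spaces with doubling
measures $\nu_Z$ and $\nu_W$, and $1<q\le p<\infty$ and $0<\theta,\tau<1$ are
fixed. If $q=p$, then $p/(p-q)$ is read as $\infty$. Moreover, $f:Z\to W$ is a
Borel mapping such that
\begin{equation}\label{eq-fibres}
  \nu_Z(f^{-1}(y))=0\quad\text{for all }y\in W.
\end{equation}
The constants in $\lesssim$ and $\simeq$ depend only on the exponents and on the
constants in the assumptions on $Z$ and $W$.

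For a Borel mapping $u$ from $Z$ into a separable metric space, let
\[
  [u]_Z^q=\int_Z\int_Z
  \frac{d(u(x),u(x'))^q}{d(x,x')^{\tau q}\,\nu_Z(B(x,d(x,x')))}
  \,d\nu_Z(x')\,d\nu_Z(x).
\]
This is the seminorm of $B^\tau_{q,q}(Z)$. The seminorm $[u]_W$ is defined in
the same way, using $\theta$ and $p$. A \emph{test function} is a Lipschitz
mapping from $W$ into a metric space which is constant outside a bounded set.
Let $N(f)$ be the least $C\in[0,\infty]$ such that
\begin{equation}\label{eq-N}
  [u\circ f]_Z\le C[u]_W
\end{equation}
for all real-valued test functions, and let $N_*(f)\ge N(f)$ be the least
constant for all test functions. If preimages of null sets are null, then
\eqref{eq-N} extends to all $u\in B^\theta_{p,p}(W)$ by density and Fatou's
lemma.

We next recall the \emph{hyperbolic filling} $X$ of $Z$. For each
$j\in\mathbb{Z}$ choose a maximal $2^{-j}$-separated subset of $Z$. Each of its
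points $z$ gives a vertex $v$, for which we write
\[
  |v|=j,\quad z_v=z,\quad r_v=2^{-j}\quad\text{and}\quad B_v=B(z_v,r_v).
\]
The open balls $B_v$ of one level cover $Z$, and their dilates by a fixed factor
have bounded overlap. Two distinct vertices are joined by an edge of length one,
written $v\sim v'$, if their levels differ by at most one and
$d(z_v,z_{v'})<2(r_v+r_{v'})$. The filling $Y$ of $W$ is defined in the same
way, and its vertices are denoted by $a$ and $b$. We use the weights
\[
  w_X(v)=r_v^{-\tau q}\nu_Z(B_v)\quad\text{and}\quad
  w_Y(a)=r_a^{-\theta p}\nu_W(B_a).
\]
On an edge, the weight is the sum of the weights of its end points. Then
$\int_Y|U'|^pw_Y$ is comparable to the Newtonian energy on the uniformized
filling whose trace space is $B^\theta_{p,p}(W)$, see~\cite{BBGS} for trees and
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} for compact spaces. For nonnegative
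functions on the vertices, let
\[
  \|g\|_X^q=\sum_vw_X(v)g(v)^q\quad\text{and}\quad
  \|\rho\|_Y^p=\sum_aw_Y(a)\rho(a)^p.
\]

Fix $\la=10^5$. Two vertices are \emph{close} if
$d(z_v,z_{v'})+r_v+r_{v'}\le\la\min\{r_v,r_{v'}\}$. Neighbors are close, and
each vertex is close to boundedly many others. If $v'$ is close to $v$, then
$B_{v'}\subset\la B_v$ and $w_X(v')\simeq w_X(v)$. We denote the mean
oscillation by
\[
  \Om_v(u)=\fint_{\la B_v}\fint_{\la B_v}d(u(x),u(x'))\,d\nu_Z(x')\,d\nu_Z(x).
\]
The next two lemmas are versions of the known trace and extension estimates. We
include the proofs, since the constants must not depend on the range of $u$. The
first lemma will be used both on $Z$ and on $W$.

\begin{lem}\label{lem-trace}
Let $u$ be a Borel mapping from $Z$ into a separable metric space.
\begin{enumerate}
\item We have $\sum_vw_X(v)\Om_v(u)^q\lesssim[u]_Z^q$.
\item Let $g\ge0$ and $g_i=\sum_{|v|=i}g(v)\one_{4B_v}$. Assume that for all $j$
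and a.e.\ pair with $2^{-j-1}<d(x,x')\le2^{-j}$ we have
$d(u(x),u(x'))\le\sum_{i\ge j}(g_i(x)+g_i(x'))$. Then $[u]_Z\lesssim\|g\|_X$.
\item Let $U$ be defined on the vertices, and assume for a.e.\ $x$ that
$U(v)\to u(x)$ as $|v|\to\infty$ with $x\in B_v$. Then
$[u]_Z^q\lesssim\sum_{v\sim v'}w_X(v)d(U(v),U(v'))^q$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r=d(x,x')$, then the sum of $w_X(v)\nu_Z(\la B_v)^{-2}$ over all $v$ with
$x,x'\in\la B_v$ is $\lesssim r^{-\tau q}/\nu_Z(B(x,r))$. Together with
H\"older's inequality, this gives (a).

In (b), the pairs belonging to $j$ contribute to $[u]_Z^q$ at most a constant
times
\[
  \biggl(\sum_{i\ge j}2^{(j-i)\tau}\,2^{i\tau}\|g_i\|_{L^q(Z)}\biggr)^q.
\]
Since $\sum_i2^{i\tau q}\|g_i\|_{L^q(Z)}^q\lesssim\|g\|_X^q$, the claim follows
from Young's inequality. Finally, (c) is (b) with
$g(v)=\max_{v'\sim v}d(U(v),U(v'))$.
\end{proof}

A \emph{bump} at the vertex $a$ is a $1/r_a$-Lipschitz function $\chi_a$ on $W$
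with $|\chi_a|\le\one_{4B_a}$. We shall mainly use the bumps
\[
  \phi_a=\min\{1,(3-d(\,\cdot\,,z_a)/r_a)_+\}\quad\text{and}\quad
  \psi_a=\min\{1,(4-d(\,\cdot\,,z_a)/r_a)_+\}.
\]
Thus $\phi_a=1$ on $2B_a$, $\phi_a=0$ outside $3B_a$, and $\psi_a=1$ on $3B_a$.
For $\rho\ge0$, let $\rt(b)$ be the sum of $2^{|a|-|b|}\rho(a)$ over all $a$
with $|a|\le|b|$ and $d(z_a,z_b)\le24r_a$.

\begin{lem}\label{lem-bumps}
We have $\rho\le\rt$ and $\|\rt\|_Y\lesssim\|\rho\|_Y$. For any bumps $\chi_a$,
\begin{equation}\label{eq-low}
  \sum_{|a|\le|b|}\rho(a)|\chi_a(y)-\chi_a(y')|\le40\rt(b),
  \quad\text{if }y,y'\in20B_b.
\end{equation}
If $\rho$ has finite support, then $[u]_W\lesssim\|\rho\|_Y$ holds both for the
$\ell^1$-valued function $u=(\rho(a)\chi_a)_a$ and for the real-valued function
$u=\sum_a\rho(a)\chi_a$.
\end{lem}

\begin{proof}
For fixed $a$ and $i\ge0$, the vertices $b$ with $|b|=|a|+i$ and
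$d(z_a,z_b)\le24r_a$ have total weight $\lesssim2^{i\theta p}w_Y(a)$. Hence
$\|\rt\|_Y\lesssim\sum_{i\ge0}2^{i(\theta-1)}\|\rho\|_Y$. The estimate
\eqref{eq-low} follows from the Lipschitz bounds. It shows that
Lemma~\ref{lem-trace}(b) applies to $u$ with $g=40\rt$.
\end{proof}

\begin{deff}
A point of $Y$ tends to $y\in W$ if a nearest vertex $a$ satisfies $r_a\to0$ and
$z_a\to y$. An \emph{extension} of $f$ is a continuous mapping $F:X\to Y$,
piecewise linear on each edge, such that for a.e.\ $x\in Z$ we have
$F(v)\to f(x)$ as $|v|\to\infty$ with $x\in B_v$. Its \emph{dilatation} is
\[
  K(F)=\|K_F\|_{L^{p/(p-q)}(Y,w_Y)}^{1/q},\quad\text{where }
  K_F(\eta)=\frac1{w_Y(\eta)}\sum_{\xi\in F^{-1}(\eta)}w_X(\xi)|F'(\xi)|^{q-1}.
\]
\end{deff}

A change of variables gives $\int_X|(U\circ F)'|^qw_X=\int_Y|U'|^qK_Fw_Y$, and
so
\begin{equation}\label{eq-chain}
  \|(U\circ F)'\|_{L^q(X,w_X)}\le K(F)\|U'\|_{L^p(Y,w_Y)}.
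\end{equation}
The constant is optimal already for real-valued $U$, since every bounded
nonnegative function on an edge equals $|U'|$ for some $U$ vanishing at the end
points. Thus $K(F)<\infty$ means exactly that $F$ acts boundedly between the
first-order Sobolev spaces.

\section{Extending mappings from the boundary to the filling}
\label{sect-ext}

\emph{In this section no connectedness is assumed.}

\medskip

We associate with $f$ the following matrix with nonnegative entries,
\[
  T\rho(v)=\sum_a\Om_v(\phi_a\circ f)\rho(a),
\]
and let $\|T\|$ be the least constant $C$ in $\|T\rho\|_X\le C\|\rho\|_Y$.

\begin{thm}\label{thm-general}
We have $N_*(f)\simeq\|T\|\simeq\inf_FK(F)$, where the infimum is taken over all
extensions $F:X\to Y$ of $f$.
\end{thm}

We first decide where the vertices should go. Let $\pi_v$ be the image under $f$
of the normalized measure on $B_v$. Let $j_1(v)$ be the largest integer for
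which there is $c_v\in W$ with
\[
  \pi_v(B(c_v,2^{-j_1(v)}))>\tfrac12,
\]
and fix such a point $c_v$. There is a largest integer, since any two such balls
intersect and $\pi_v$ has no atoms by \eqref{eq-fibres}. Let $j_0(v)$ be the
largest integer such that
\begin{equation}\label{eq-j0}
  j_0(v)\le j_1(v')\quad\text{and}\quad d(c_v,c_{v'})\le2^{-j_0(v)}
  \quad\text{for all $v'$ close to $v$}.
\end{equation}
For each $j$ choose a vertex $a(v,j)$ of $Y$, of level $j$, whose ball contains
$c_v$. Then
\[
  I_v=\{a(v,j):j_0(v)\le j\le j_1(v)\}
\]
is a vertical path in $Y$.

Almost every $x\in Z$ is a point of approximate continuity of $f$. If
$|v|\to\infty$ with $x\in CB_v$ for a fixed $C$, then $\pi_v$ concentrates at
$f(x)$. Hence $j_1(v)\to\infty$ and $c_v\to f(x)$. The same holds for the
vertices close to $v$, so that $j_0(v)\to\infty$, and
\begin{equation}\label{eq-limit}
  \text{all vertices of $I_v$ tend to $f(x)$.}
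\end{equation}

\begin{lem}\label{lem-path}
If $j_0(v)+4\le j\le j_1(v)$, then $\pi_{v'}(3B_{a(v,j)})\le\frac12$ for some
$v'$ close to $v$. Moreover, every $a\in I_v$ is close to a vertex $b$ with
$\Om_v(\phi_b\circ f)\gtrsim1$.
\end{lem}

\begin{proof}
Let $a=a(v,j)$ with $j_0(v)+4\le j\le j_1(v)$. If $\pi_{v'}(3B_a)>\frac12$, then
$j_1(v')\ge j-2$ and $3B_a$ meets $B(c_{v'},2^{-j_1(v')})$, so that
$d(c_v,c_{v'})\le8\cdot2^{-j}$. If this held for all $v'$ close to $v$, we would
get $j_0(v)\ge j-3$. This proves the first claim. Since $\pi_v(2B_a)>\frac12$,
it also shows that $\Om_v(\phi_a\circ f)\gtrsim1$.

Next, $B(c_v,2^{-j_1(v)})$ meets boundedly many balls $B_b$ of level $j_1(v)+3$,
and one of these has $\pi_v(B_b)\gtrsim1$. By the maximality of $j_1(v)$ we have
$\pi_v(3B_b)\le\frac12$, and thus $\Om_v(\phi_b\circ f)\gtrsim1$. Each vertex
$a(v,j)\in I_v$ with $j<j_0(v)+4$ is close to $a(v,j_0(v)+4)$. If the latter
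vertex is not in $I_v$, then $a(v,j)$ is close to $b$.
\end{proof}

The edges of $X$ will be mapped along the paths $I_v$. These paths can be
arbitrarily long, and so the speed has to be chosen with care. A \emph{schedule}
is a family of numbers $\ell(v,a)>0$, $a\in I_v$, with
$\sum_{a\in I_v}\ell(v,a)=1$ for each $v$. Its \emph{load} is
\begin{equation}\label{eq-load}
  \kappa(a)=\frac1{w_Y(a)}\sum_{v:\,a\in I_v}w_X(v)\ell(v,a)^{1-q},
\end{equation}
and we put $K(\ell)=\|\kappa\|^{1/q}$, with the norm taken in
$\ell^{p/(p-q)}(w_Y)$.

\begin{lem}\label{lem-Schur}
There is a schedule with $K(\ell)\lesssim\|T\|$.
\end{lem}

\begin{proof}
We may assume that $\|T\|<\infty$. Let $S\rho(v)=\sum_{a\in I_v}\rho(a)$. By
Lemma~\ref{lem-path}, $S\rho\lesssim T\hat\rho$, where $\hat\rho(b)$ is the sum
of $\rho(a)$ over all $a$ close to $b$. Since
$\|\hat\rho\|_Y\lesssim\|\rho\|_Y$, we get $\|S\|\lesssim\|T\|$. As in
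Gagliardo~\cite{Ga}, consider
\[
  P\rho(a)=\biggl(\frac1{\|S\|^qw_Y(a)}
     \sum_{v:\,a\in I_v}w_X(v)S\rho(v)^{q-1}\biggr)^{1/(p-1)}.
\]
The operator $P$ is monotone and commutes with increasing limits. As $S$ and its
adjoint have the same norm, $\|P\rho\|_Y^{p-1}\le\|\rho\|_Y^{q-1}$.

Choose a strictly positive $\rho_0$ with $\|\rho_0\|_Y\le\frac12$, and let
$\rho_{i+1}=\rho_0+\frac12P\rho_i$. This sequence increases and stays in the
unit ball. Its limit $\rho$ satisfies $\rho>0$, $\|\rho\|_Y\le1$ and
$P\rho\le2\rho$. For the schedule $\ell(v,a)=\rho(a)/S\rho(v)$, the last
inequality says that $\kappa\le2^{p-1}\|S\|^q\rho^{p-q}$.
\end{proof}

\begin{lem}\label{lem-F}
For every schedule there is an extension $F$ with $K(F)\lesssim K(\ell)$.
\end{lem}

\begin{proof}
Put $F(v)=a(v,j_1(v))$. Let $v\sim v'$ and $j=\max\{j_0(v),j_0(v')\}$. By
\eqref{eq-j0}, the vertices $a(v,j)\in I_v$ and $a(v',j)\in I_{v'}$ are equal or
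neighbors. Map the edge from $v$ to $v'$ onto the path which ascends along $I_v$
to $a(v,j)$, steps over to $a(v',j)$ if necessary, and descends along $I_{v'}$.
In the first two stages, use the time $\frac12\ell(v,a)$ for the edge leaving
$a$. In the last stage, use the time $\frac12\ell(v',a)$ for the edge arriving
at $a$. Rest at $F(v')$ for the remaining time.

Each pair $(v,a)$ is used boundedly many times, and only for edges at $a$.
Therefore $K_F\lesssim\kappa(a)+\kappa(b)$ on the edge between $a$ and $b$.
By \eqref{eq-limit}, $F$ extends $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Let $\rho$ have finite support and let $u=(\rho(a)\phi_a)_a:W\to\ell^1$. Then
$\Om_v(u\circ f)=T\rho(v)$, so Lemmas~\ref{lem-trace}(a) and~\ref{lem-bumps}
give $\|T\|\lesssim N_*(f)$. Lemmas~\ref{lem-Schur} and~\ref{lem-F} give
$\inf_FK(F)\lesssim\|T\|$.

Finally, let $F$ be an extension and $u$ a test function. After an isometric
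embedding, $u$ takes values in a Banach space. Let $U(a)$ be its average over
$B_a$, and let $U$ be linear on the edges. Then
$\|U'\|_{L^p(Y,w_Y)}\lesssim[u]_W$ by Lemma~\ref{lem-trace}(a). Since $u$ is
continuous, $U\circ F$ has the boundary values $u\circ f$. Now
Lemma~\ref{lem-trace}(c) and \eqref{eq-chain} yield
$[u\circ f]_Z\lesssim K(F)[u]_W$.
\end{proof}

\section{Poincar\'e inequality and real-valued Besov functions}
\label{sect-PI}

\emph{In this section we assume that $\tau q>1$ and that $Z$ supports a
$\tau q$-Poincar\'e inequality. There is no additional assumption on $W$.}

\medskip

Recall that $Z$ supports a $\sigma$-Poincar\'e inequality if there is $C$ such
that
\[
  \fint_B|u-u_B|\,d\nu_Z\le Cr\biggl(\fint_{CB}h^\sigma\,d\nu_Z\biggr)^{1/\sigma}
\]
for all balls $B$ of radius $r$, all locally integrable $u$ and all upper
gradients $h$ of $u$. The following is our main result.

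\begin{thm}\label{thm-main}
The mapping $f$ induces a bounded operator from $B^\theta_{p,p}(W)$ to
$B^\tau_{q,q}(Z)$, in the sense that $N(f)<\infty$, if and only if it has an
extension $F:X\to Y$ with finite dilatation. Moreover,
\[
  N(f)\simeq N_*(f)\simeq\|T\|\simeq\inf_FK(F).
\]
\end{thm}

\begin{cor}\label{cor-self}
Let $q=p$ and $N(f)<\infty$. If\/ $\max\{\theta p,\tau p\}<r<p$, then $f$ also
induces a bounded operator from $B^{\theta p/r}_{r,r}(W)$ to
$B^{\tau p/r}_{r,r}(Z)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm-main} and Lemma~\ref{lem-Schur}, there is a schedule with
bounded load. The weights and the paths $I_v$ are the same for the new
exponents, and the load \eqref{eq-load} does not increase, since $\ell\le1$. Now
apply Lemma~\ref{lem-F} and Theorem~\ref{thm-general}.
\end{proof}

For the proof of Theorem~\ref{thm-main} we need two lemmas. The first one shows
that a sum of bumps cannot hide its size on a connected set. Let $\widehat W$ be
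the one-point compactification of $W$, or $W$ itself if it is compact. Bumps are
extended by zero to $\widehat W$. We fix $\beta=\max\{2,q\}$.

\begin{lem}\label{lem-continuum}
Let $\rho\ge0$ have finite support, and let $u=\sum_a\rho(a)\phi_a$. If\/
$\Gamma\subset\widehat W$ is connected and contains $y,y'\in W$, then
\[
  \sum_a\rho(a)|\phi_a(y)-\phi_a(y')|\lesssim\osc_\Gamma u+A,
  \quad\text{where }
  A=\biggl(\sum_a(\rt(a)\osc_\Gamma\psi_a)^\beta\biggr)^{1/\beta}.
\]
\end{lem}

\begin{proof}
We may assume that $y\ne y'$. Choose $j$ with
$8\cdot2^{-j}\le d(y,y')<16\cdot2^{-j}$. For $i\ge j$, let $\mathcal{A}_i$
consist of the vertices $a$ of level $i$ such that $3B_a$ meets $\Gamma$. For
such $a$, the bump $\psi_a$ vanishes at $y$ or at $y'$, and so
$\osc_\Gamma\psi_a=1$. In particular, $\rt(b)\le A$ for a vertex $b$ of level
$j$ with $y\in B_b$.

We claim that $u^+=\sum_{|a|>j}\rho(a)\phi_a$ is small at some point of $\Gamma$
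near $y$. For each $r\in[0,2^{-j}]$ there is $y_r\in\Gamma$ with $d(y,y_r)=r$.
Let $E_a$ be the interval of length $6r_a$ centered at $d(y,z_a)$. Only
boundedly many $\phi_a$ of each level are nonzero at $y_r$, and hence
\[
  u^+(y_r)\lesssim\sum_{i>j}
   \biggl(\sum_{a\in\mathcal{A}_i}\rho(a)^\beta\one_{E_a}(r)\biggr)^{1/\beta}.
\]
By H\"older's inequality, the average of the right-hand side over
$r\in[0,2^{-j}]$ is $\lesssim\sum_{i>j}2^{(j-i)/\beta}A\lesssim A$. Thus
$u^+(y_r)\lesssim A$ for some $r$.

The points $y$, $y'$ and $y_r$ belong to $20B_b$, where $u-u^+$ has oscillation
at most $40A$ by \eqref{eq-low}. Comparing $y$ and $y'$ with $y_r$, we get
\[
  u^+(y)+u^+(y')\lesssim\osc_\Gamma u+A.
\]
This bounds the terms with $|a|>j$ in the required sum. The remaining terms are
bounded by \eqref{eq-low}.
\end{proof}

The second lemma provides the curves. For a curve $\ga$ in $Z$, let $V_j(\ga)$
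be the set of vertices of level $j$ whose balls meet $\ga$.

\begin{lem}\label{lem-curves}
Let $\|g\|_X<\infty$. Then there are measurable functions
$G_v:\la B_v\to[0,\infty]$ such that
\begin{equation}\label{eq-G}
  \sum_vw_X(v)\biggl(\fint_{\la B_v}G_v\,d\nu_Z\biggr)^q\lesssim\|g\|_X^q,
\end{equation}
and with the following property. If $x,x'\in\la B_v$ and
$G_v(x)+G_v(x')<D<\infty$, then $x$ and $x'$ are joined by a curve $\ga$ of
length $\lesssim r_v$ for which
\begin{equation}\label{eq-good}
  \sum_{j\ge|v|}\biggl(\sum_{v'\in V_j(\ga)}g(v')^q\biggr)^{1/q}\lesssim D.
\end{equation}
\end{lem}

\begin{proof}
By Keith--Zhong~\cite{KZ}, a complete doubling space with a
$\tau q$-Poincar\'e inequality, $\tau q>1$, supports a $\sigma$-Poincar\'e
inequality for some $1\le\sigma<\tau q$. Put $\alpha=q/\sigma$, and choose
$\delta>0$ with $\eps:=\tau q-\sigma-2\delta q>0$. Fix $v$, let $k=|v|$ and
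$r=2\la r_v$, and consider the lower semicontinuous function
\[
  h=\sum_{j\ge k}2^{j}\,2^{\delta\alpha(j-k)}\sum_{|v'|=j}g(v')^\alpha\one_{2B_{v'}}.
\]
For a sufficiently large constant $L$, let
\[
  M(x)=\sup_{0<s\le Lr}\biggl(\fint_{B(x,s)}h^\sigma\,d\nu_Z\biggr)^{1/\sigma}
  \quad\text{and}\quad G_v=(rM)^{1/\alpha}.
\]
By H\"older's inequality and the bounded overlap,
\[
  h^\sigma\lesssim\sum_{j\ge k}2^{j\sigma}2^{2\delta q(j-k)}
       \sum_{|v'|=j}g(v')^q\one_{2B_{v'}}.
\]
We have $G_v=(r^\sigma M^\sigma)^{1/q}$ and $q>1$. With $B'=B(z_v,2Lr)$, the
weak type estimate for the maximal function therefore gives
\[
  w_X(v)\biggl(\fint_{\la B_v}G_v\,d\nu_Z\biggr)^q
  \lesssim2^{k(\tau q-\sigma)}\int_{B'}h^\sigma\,d\nu_Z
  \lesssim\sum_{\substack{|v'|\ge k\\2B_{v'}\cap B'\ne\emptyset}}
     2^{-\eps(|v'|-k)}w_X(v')g(v')^q.
\]
Each $v'$ occurs here for boundedly many $v$ of each level, and \eqref{eq-G}
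follows.

Now let $x$, $x'$ and $D$ be as in the statement. Then
$c:=D^\alpha/r>M(x)+M(x')$. We claim that some curve $\ga$ from $x$ to $x'$
satisfies
\begin{equation}\label{eq-curve}
  \int_\ga(h+c)\,ds\lesssim cr=D^\alpha,
\end{equation}
and thus has length $\lesssim r$. This is a known consequence of the Poincar\'e
inequality, cf.\ Eriksson-Bique~\cite{EB}. Indeed, if $0\le h_0\le h$ is bounded
and continuous, let $u(z)$ be the infimum of $\int(h_0+c)\,ds$ over all curves
from $x$ to $z$. Since $Z$ is quasiconvex, $u$ is Lipschitz, and $h_0+c$ is an
upper gradient of $u$. The usual telescoping argument gives
$u(x')\lesssim r(M(x)+M(x')+c)$, see Haj\l asz--Koskela~\cite[Theorem~3.2 and
Proposition~4.4]{HaKo}. Letting $h_0$ increase to $h$, we obtain
\eqref{eq-curve} from Ascoli's theorem and the lower semicontinuity of line
integrals.

Let $j\ge k$ and $v'\in V_j(\ga)$. If $x\notin2B_{v'}$, then $\ga$ has length at
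least $2^{-j}$ within $2B_{v'}$. By \eqref{eq-curve}, the sum of $g(v')^\alpha$
over these $v'$ is $\lesssim2^{-\delta\alpha(j-k)}D^\alpha$. There are boundedly
many $v'$ with $x\in2B_{v'}$, and for each of them
$2^j2^{\delta\alpha(j-k)}g(v')^\alpha\lesssim M(x)\le D^\alpha/r$, which gives
the same bound. Since $\alpha\le q$, the $j$th term in \eqref{eq-good} is
$\lesssim2^{-\delta(j-k)}D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-general}, it is enough to assume that $N(f)<\infty$ and to
show that $\|T\rho\|_X\lesssim N(f)\|\rho\|_Y$ for every nonzero $\rho\ge0$ with
finite support. Choose a strictly positive $\rho^*\ge\rt$ with
$\|\rho^*\|_Y\lesssim\|\rho\|_Y$. Let $\mathcal{U}$ be the countable family
consisting of $u=\sum_a\rho(a)\phi_a$ and the functions $\rho^*(a)\psi_a$, one
for each $a$. Put
\[
  g(v)=\biggl(\sum_{h\in\mathcal{U}}\Om_v(h\circ f)^2\biggr)^{1/2}.
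\]

\emph{Step}~1. \emph{The norm of $g$.}
For a finite set $\mathcal{A}$ of vertices and independent random signs
$\eps_a$, let $u_\eps=\sum_{a\in\mathcal{A}}\eps_a\rho^*(a)\psi_a$. The
inequalities of Minkowski and Khinchin show that
\[
  \biggl(\sum_{a\in\mathcal{A}}\Om_v(\rho^*(a)\psi_a\circ f)^2\biggr)^{1/2}
  \lesssim\mathbb{E}\,\Om_v(u_\eps\circ f).
\]
By Lemma~\ref{lem-bumps}, $u$ and all the $u_\eps$ are real-valued test
functions with seminorms $\lesssim\|\rho\|_Y$. Using Lemma~\ref{lem-trace}(a),
and letting $\mathcal{A}$ increase, we get
\begin{equation}\label{eq-g}
  \|g\|_X\lesssim N(f)\|\rho\|_Y.
\end{equation}

\emph{Step}~2. \emph{The image of a good curve.}
Apply Lemma~\ref{lem-curves} to $g$. Let $x,x'\in\la B_v$ be points of
approximate continuity of $f$, and let $D$ and $\ga$ be as in that lemma. For
$h\in\mathcal{U}$ and $j\ge|v|$, put
$m_j(h)=\max_{v'\in V_j(\ga)}\Om_{v'}(h\circ f)$. Since $\beta=\max\{2,q\}$,
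\eqref{eq-good} yields
\begin{equation}\label{eq-m}
  \sum_{j\ge|v|}\biggl(\sum_{h\in\mathcal{U}}m_j(h)^\beta\biggr)^{1/\beta}\lesssim D.
\end{equation}
Let $z\in\ga$, and choose $v_j\in V_j(\ga)$ with $z\in B_{v_j}$. The averages of
$h\circ f$ over $B_{v_j}$ and $B_{v_{j+1}}$ differ by $\lesssim m_j(h)$. Hence
these averages have a limit $h^*(z)$, which is independent of the choices, and
\[
  |h^*(z)-(h\circ f)_{B_{v_j}}|\lesssim\sum_{i\ge j}m_i(h).
\]
It follows that $h^*$ is continuous on $\ga$. The connected set $\ga$ is covered
by boundedly many balls of level $|v|$, and so
\begin{equation}\label{eq-osc}
  \osc_\ga h^*\lesssim\sum_{j\ge|v|}m_j(h).
\end{equation}

Let $\pi$ be a weak limit point of the measures $\pi_{v_j}$ on $\widehat W$. As
$m_j(h)\to0$, each $h\in\mathcal{U}$ equals $h^*(z)$ $\pi$-a.e. Hence there is
$f^*(z)\in\widehat W$ with $h(f^*(z))=h^*(z)$ for all $h\in\mathcal{U}$. The
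family $\mathcal{U}$ separates the points of the compact space $\widehat W$.
Therefore $f^*(z)$ is unique, and $f^*$ is continuous on $\ga$. Thus
$\Gamma=f^*(\ga)$ is connected. By approximate continuity, it contains $f(x)$
and $f(x')$.

\emph{Step}~3. \emph{Conclusion.}
By \eqref{eq-m}, \eqref{eq-osc} and Minkowski's inequality,
$\sum_{h\in\mathcal{U}}(\osc_\Gamma h)^\beta\lesssim D^\beta$. We apply
Lemma~\ref{lem-continuum} and let $D$ decrease, to obtain
\[
  \sum_a\rho(a)|\phi_a(f(x))-\phi_a(f(x'))|\lesssim G_v(x)+G_v(x')
  \quad\text{for a.e. }x,x'\in\la B_v.
\]
Averaging gives $T\rho(v)\lesssim\fint_{\la B_v}G_v\,d\nu_Z$. The required
estimate now follows from \eqref{eq-G} and \eqref{eq-g}.
\end{proof}

\section{Extensions to the upper half-space}

\emph{In this section $Z=W=\R^n$, $n\ge1$, equipped with the Lebesgue measure.}

\medskip

On $H=\R^n\times(0,\infty)$ we use the weights
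\[
  \mu_X(x,t)=t^{q(1-\tau)-1}\quad\text{and}\quad\mu_Y(x,t)=t^{p(1-\theta)-1}.
\]
A continuous mapping $F:H\to H$ \emph{extends} $f$ if it has the nontangential
limit $(f(x),0)$ at a.e.\ $x\in\R^n$. It is \emph{piecewise affine} if it is
affine and injective on each simplex of a locally finite triangulation of $H$.

\begin{thm}\label{thm-Rn}
If $\tau q>1$, then the following are equivalent\/\textup{:}
\begin{enumerate}
\item $N(f)<\infty$, i.e.\ composition with $f$ is bounded from
$W^{\theta,p}(\R^n)$ to $W^{\tau,q}(\R^n)$ with respect to the seminorms.
\item There is a locally Lipschitz extension $F:H\to H$ such that
\[
  \|\nabla(U\circ F)\|_{L^q(H,\mu_X)}\le C\|\nabla U\|_{L^p(H,\mu_Y)}
  \quad\text{for all }U\in C^\infty(H).
\]
\item There is a piecewise affine extension $F:H\to H$ such that the function
\[
  K_F(\eta)=\frac1{\mu_Y(\eta)}\sum_{\xi\in F^{-1}(\eta)}
     \frac{|DF(\xi)|^q}{|J_F(\xi)|}\,\mu_X(\xi)
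\]
belongs to $L^{p/(p-q)}(H,\mu_Y)$.
\end{enumerate}
The infima of $C$ and of\/ $\|K_F\|^{1/q}$ are comparable to $N(f)$. Without the
assumption $\tau q>1$, condition \textup{(c)} is equivalent to $N_*(f)<\infty$.
\end{thm}

For $q=p$ and $\tau=\theta$, condition (c) is \eqref{eq-intro}. Before proving
the theorem, we show that the corresponding dilatation of $f$ itself does not
control $N(f)$.

\begin{example}\label{ex-local}
Let $n=3$, $q=p>2$ and $\tau=\theta=2/p$. For an integer $m\ge1$, consider the
biLipschitz homeomorphism
\[
  f_m(z,s)=m(\Lambda z,s),\quad\text{where }
  \Lambda=\min\{\max\{|z|,1\},2\}^{m-1}\text{ and }(z,s)\in\R^2\times\R.
\]
The singular values of $Df_m$ are $m^2\Lambda$, $m\Lambda$ and $m$ when
$1<|z|<2$, and $m\Lambda$, $m\Lambda$ and $m$ elsewhere. Thus
$|Df_m|^{\theta p}\le J_{f_m}$ a.e., for every $m$.

Let $\psi(z)=\min\{1,(1-\log_2|z|)_+\}$ and
$\Psi(z)=\sum_{i=0}^{m-1}\psi(2^{-i}z/m)$. Then $\Psi(m\Lambda z)=m\psi(z)$,
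while $[\Psi]_{\R^2}^p\lesssim m$ by Lemma~\ref{lem-bumps}. Put
$u(z,s)=\Psi(z)(1-|s|/R)_+$. The $p$th power of the seminorm on $\R^2\times\R$
is comparable to the sum of the corresponding integrals in $z$ and in $s$. For
large $R$ we therefore have $[u]^p\lesssim mR$ and
$[u\circ f_m]^p\gtrsim m^{p-1}R$. Hence $N(f_m)^p\gtrsim m^{p-2}\to\infty$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-Rn}]
Distances and balls in $H$ are hyperbolic unless otherwise stated. We identify a
vertex $v$ with the point $(z_v,r_v)\in H$. The vertices are uniformly
separated, and every $\xi\in H$ is at distance less than $2$ from some vertex
$v(\xi)$. By the choice of $\la$, vertices at distance at most $10$ are close.

The change of variables formula and H\"older's inequality show that (c) implies
(b), even for Banach space valued $U$. Assume (b), and let $u$ be a real-valued
test function. Let $U(\,\cdot\,,t)$ be a standard mollification of $u$ at scale
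$t$. Then $t|\nabla U|\lesssim\Om_a(u)$ on $B(a,2)$, so that
$\|\nabla U\|_{L^p(H,\mu_Y)}\lesssim[u]_W$ by Lemma~\ref{lem-trace}(a). Apply
Lemma~\ref{lem-trace}(c) to the averages of $U\circ F$ over the balls $B(v,1)$.
Together with the Poincar\'e inequality on balls of bounded radius, this gives
$[u\circ f]_Z\lesssim C[u]_W$, which is (a). The same argument shows that (c)
implies $N_*(f)<\infty$.

In view of Theorems~\ref{thm-general} and~\ref{thm-main} and
Lemma~\ref{lem-Schur}, it remains to construct, from a schedule $\ell$, a
piecewise affine extension with $\|K_F\|^{1/q}\lesssim K(\ell)$.

\emph{Step}~1. \emph{The height of the extension.}
For each $v$, divide $[2,3]$ into consecutive intervals $E_{v,j}$ of lengths
$\ell(v,a(v,j))$, $j_0(v)\le j\le j_1(v)$. Let $L_v$ be the continuous function
of $\dist(\,\cdot\,,v)$ which equals $j_0(v)$ on $[0,2]$, increases linearly
from $j$ to $j+1$ on $E_{v,j}$, and equals $j_1(v)+1$ on $[3,\infty)$. Put
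\[
  L(\xi)=\min_{\dist(\xi,v)\le6}L_v(\xi)\quad\text{and}\quad
  F_0(\xi)=(c_{v(\xi)},2^{-L(\xi)}).
\]
If $\dist(\xi,v)\le6$, then $v$ is close to $v(\xi)$, and \eqref{eq-j0} gives
\begin{equation}\label{eq-L}
  L(\xi)\le j_0(v(\xi))\le j_1(v)\quad\text{and}\quad
  |c_v-c_{v(\xi)}|\le2^{-L(\xi)}.
\end{equation}
So the minimum is attained only by vertices with $\dist(\xi,v)<3$. On the closed
unit ball around $\xi$, the function $L$ is therefore the minimum of those $L_v$
for which $\dist(\xi,v)\le4$. In particular, $L$ is continuous. By \eqref{eq-L},
\begin{equation}\label{eq-F0}
  \dist(F_0(\xi),F_0(\xi'))\le1+|L(\xi)-L(\xi')|,\quad\text{if }\dist(\xi,\xi')\le1.
\end{equation}

\emph{Step}~2. \emph{The local scale.}
Let $h(\xi)$ be the largest $r\le1$ such that $L$ has oscillation at most $2$ on
the closed ball $\overline B(\xi,r)$. The function $h$ is positive and
$1$-Lipschitz. We claim that for each $\xi$ there are $v$ and $j$, with
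$\dist(\xi,v)\le4$ and $j_0(v)\le j\le j_1(v)$, such that
\begin{equation}\label{eq-h}
  |j-L(\xi)|\le2\quad\text{and}\quad
  h(\xi)\gtrsim|E_{v,j}|+\bigl|\dist(\xi,v)-\min E_{v,j}\bigr|.
\end{equation}
If $h(\xi)=1$, take $v$ with $L_v(\xi)=L(\xi)$, and $j=\lfloor L(\xi)\rfloor$.
Otherwise there are $\xi_0,\xi_1\in\overline B(\xi,h(\xi))$ with
$L(\xi_1)=L(\xi_0)+2$. Take $v$ with $L_v(\xi_0)=L(\xi_0)$, and
$j=\lceil L(\xi_0)\rceil$. Then $L_v(\xi_0)\le j$ and $L_v(\xi_1)\ge j+1$. Hence
$\dist(\,\cdot\,,v)$ takes all values in $E_{v,j}$ on this ball, which proves
the claim. Note that by \eqref{eq-L} and \eqref{eq-h}, $F_0(\xi)$ is within
bounded distance of $a(v,j)$.

\emph{Step}~3. \emph{The mapping.}
The function $\delta(x,t)=t\,h(x,t)\le t$ is $2$-Lipschitz in the Euclidean
metric. Consider the maximal dyadic cubes $Q\subset H$ whose Euclidean diameter
is at most $\frac1{10}\min_Q\delta$. They cover $H$, their sizes are comparable
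to $\delta$, and the sizes of touching cubes differ by at most a factor $2$.
Coning over faces of increasing dimension, we subdivide them into a
triangulation with finitely many shapes of simplices, of sizes comparable to
$\delta$. By \eqref{eq-F0}, $F_0$ maps each simplex to a set of bounded diameter.

We define $F$ at the vertices $\zeta$ of the triangulation, one at a time. If
$F_0(\zeta)$ has height $s$, choose $F(\zeta)$ within Euclidean distance
$\frac12s$ of $F_0(\zeta)$. For each simplex containing $\zeta$, we also require
$F(\zeta)$ to have Euclidean distance at least $\eps s$ from the affine span of
the images of its earlier vertices. These are boundedly many subspaces of
dimension at most $n$, so this is possible with $\eps=\eps(n)>0$. Extend $F$
affinely to the simplices.

The image of a simplex then has Euclidean diameter $\lesssim s$ and volume
$\gtrsim s^{n+1}$, where $s$ is the height of any of its points. Also, $F$ is
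within bounded distance of $F_0$. Thus $F$ extends $f$, by Step~2 and
\eqref{eq-limit}.

\emph{Step}~4. \emph{The dilatation.}
Let $\eta$ have height $s$ and belong to the image of a simplex $\Delta$. On
$\Delta$ we have $|DF|\simeq s/(th)$ and $|J_F|\simeq s^{n+1}/|\Delta|$. The
contribution of $\Delta$ to $K_F(\eta)$ is therefore comparable to
\[
  \frac{s^{q-p}}{s^{n-\theta p}}\int_\Delta h^{-q}\,t^{n-\tau q}\,dV,
\]
where $dV=t^{-n-1}\,dx\,dt$ is the hyperbolic volume. For $\xi\in\Delta$, take
$v$ and $j$ from Step~2. Then $t^{n-\tau q}\simeq w_X(v)$, and $a=a(v,j)$ is
within a bounded distance $C_0$ of $\eta$, so that $s^{n-\theta p}\simeq w_Y(a)$.
As $q>1$, polar coordinates give
\[
  \int_{B(v,4)}\bigl(|E_{v,j}|+|{\dist(\xi,v)}-\min E_{v,j}|\bigr)^{-q}\,dV(\xi)
  \lesssim\ell(v,a)^{1-q}.
\]
Summing over $\Delta$, and using \eqref{eq-h} and \eqref{eq-load}, we arrive at
\[
  K_F(\eta)\lesssim s^{q-p}\sum_{\dist(a,\eta)\le C_0}\kappa(a).
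\]
Since the integral of $s^{-p}\mu_Y$ over $B(a,C_0)$ is comparable to $w_Y(a)$,
it follows that $\|K_F\|^{1/q}\lesssim K(\ell)$.
\end{proof}

\section{Cantor sets and trees}

\emph{In this section $q=p$, and no Poincar\'e inequality is assumed.}

\medskip

At and above the critical exponent, connectedness is not needed.

\begin{prop}\label{prop-critical}
Let $Z$ and $W$ be Ahlfors regular of dimensions $Q_Z$ and $Q_W$. Assume that
$\theta p>Q_W$, or that $\theta p=Q_W$ and $\tau p=Q_Z$. If $N(f)<\infty$, then
$f$ has an extension with finite dilatation.
\end{prop}

\begin{proof}
Here the constants may depend on $N(f)$. By Lemma~\ref{lem-F}, we need a
schedule with bounded load. Testing \eqref{eq-N} on single bumps, and using
Lemmas~\ref{lem-trace}(a) and~\ref{lem-path}, gives
\begin{equation}\label{eq-single}
  \sum_{v:\,a\in I_v}w_X(v)\lesssim w_Y(a).
\end{equation}

If $\theta p>Q_W$, choose $\ell(v,a)\simeq2^{-\eps(|a|-j_0(v))}$. Consider all
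$v$ with $a\in I_v$ and $j_0(v)=|a|-i$. Their paths have boundedly many
different top vertices, each of weight $\lesssim2^{-i(\theta p-Q_W)}w_Y(a)$.
Applying \eqref{eq-single} to these vertices, we get
$\kappa(a)\lesssim\sum_{i\ge0}2^{i(\eps(p-1)-\theta p+Q_W)}$, which is finite
for small $\eps>0$.

In the critical case it is enough, by \eqref{eq-single}, to bound the lengths of
the paths $I_v$. If $r_v>\la\diam Z$, then $\pi_{v'}=\pi_v$ for all $v'$ close
to $v$, and $I_v$ has at most two vertices. Otherwise $w_X(v)\simeq1$. Assume
that $m=j_1(v)-j_0(v)-3>0$, and let $u$ be the sum of $\phi_{a(v,j)}$ over
$j_0(v)+4\le j\le j_1(v)$. Then $u=m$ on $B(c_v,2^{-j_1(v)})$ and $u=0$ outside
$3B_{a(v,j_0(v)+4)}$. Since $w_Y\lesssim1$, Lemmas~\ref{lem-path},
\ref{lem-trace}(a) and~\ref{lem-bumps} give
$m^p\lesssim\Om_v(u\circ f)^p\lesssim[u]_W^p\lesssim m$. Thus $m\lesssim1$.
\end{proof}

From now on, $Z=W=\{0,1\}^{\mathbb{N}}$ is the boundary of the binary tree, with
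the uniform measure. Two sequences have distance $2^{-j}$ if their longest
common prefix has length $j$. This space is Ahlfors $1$-regular. Its filling
consists of the tree of cylinders, a ray attached to the root, and some extra
edges between vertices at bounded distance. Collapsing the ray and replacing the
extra edges by paths, we see that Theorem~\ref{thm-general} also holds with the
tree in place of the filling.

\begin{thm}\label{thm-Cantor}
Let $p=q=2$ and $\tau=\theta$. If $\theta\ge\frac12$, then every $f$ with
$N(f)<\infty$ extends to the tree with finite dilatation. If $\theta<\frac12$,
then there is a measure preserving homeomorphism $f=f^{-1}$ with $N(f)<\infty$
and $N_*(f)=\infty$. It induces an automorphism of $B^\theta_{2,2}(Z)$, but has
no extension with finite dilatation.
\end{thm}

\begin{proof}
The first part follows from Proposition~\ref{prop-critical}. Assume that
$\alpha=1-2\theta>0$. For a cylinder $Q$ of length $j$, let $w(Q)=2^{-\alpha j}$
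and let $\widehat Q$ be its parent. For a function $V$ on the cylinders, put
\[
  \mathcal{E}(V)=\sum_Qw(Q)|V(Q)-V(\widehat Q)|^2.
\]
By Lemma~\ref{lem-trace}(b), the boundary values of $V$ have seminorm
$\lesssim\mathcal{E}(V)^{1/2}$, also when $V$ is $\ell^1$-valued. By
Lemma~\ref{lem-trace}(a), the averages $U(Q)=u_Q$ satisfy
$\mathcal{E}(U)\lesssim[u]_Z^2$.

\emph{Step}~1. \emph{The mapping.}
Fix an integer $A\ge1$ with $A/\alpha\ge A+1$, and let
$n_j=\lceil Aj/\alpha\rceil$. For $\om=(\om_1,\ldots,\om_j)\in(\{0,1\}^A)^j$,
let $Q_\om$ be the cylinder of length $n_j$ whose digits in the positions
$n_{i-1}+1,\ldots,n_i$ consist of the block $\om_i$ followed by zeros. For
$k=2^i$ with $1\le k\le\frac12j$, let $l_i=\lceil2i/\alpha\rceil$, and append
digits to form the cylinders
\[
  R_{\om,k}=Q_\om0^A1\,0^{l_i}1\quad\text{and}\quad R'_{\om,k}=Q_\om0^A1\,0^{l_i+1}1.
\]
All these cylinders are pairwise disjoint. Moreover, $w(Q_\om)\simeq2^{-Aj}$ and
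$w(R_{\om,k})\simeq k^{-2}2^{-Aj}$.

Let $\om^k$ be obtained from $\om$ by changing the first digit of the block
$\om_{j-k+1}$. On $R_{\om,k}$, let $f$ change the corresponding digit, so that
it interchanges $R_{\om,k}$ and $R_{\om^k,k}$. Elsewhere, let $f$ be the
identity. Then $f$ is a measure preserving involution. It moves the points of
$R_{\om,k}$ by at most $2^{-j/2}$, and is therefore a uniform limit of
continuous mappings.

\emph{Step}~2. $N(f)<\infty$.
Let $u$ be a real-valued test function and $U(Q)=u_Q$. Put $V(Q)=U(f(Q))$ if $Q$
is contained in some $R_{\om,k}$, and $V(Q)=U(Q)$ otherwise. Then $V$ has the
boundary values $u\circ f$, and
\begin{equation}\label{eq-V}
  \mathcal{E}(V)\lesssim\mathcal{E}(U)
    +\sum_{\om,k}w(R_{\om,k})|U(R_{\om,k})-U(R_{\om^k,k})|^2.
\end{equation}
For $R=R_{\om,k}$, the Cauchy--Schwarz inequality gives
\[
  w(R)|U(R)-U(Q_\om)|^2\lesssim
  \sum_{R\subset Q\subsetneq Q_\om}w(R)^{1/2}w(Q)^{1/2}|U(Q)-U(\widehat Q)|^2.
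\]
A cylinder $Q$ occurs here for at most one $\om$, and the sum of $w(R)^{1/2}$
over the corresponding $k$ is $\lesssim w(Q)^{1/2}$. Up to an error
$\lesssim\mathcal{E}(U)$, the last sum in \eqref{eq-V} is thus at most a
constant times
\[
  \Sigma=\sum_j\sum_kk^{-2}\,\mathbb{E}|u_j(\om)-u_j(\om^k)|^2,
\]
where $u_j(\om)=U(Q_{(\om_1,\ldots,\om_j)})$ and the expectation is over
independent uniformly distributed blocks. Note that
$\sum_j\mathbb{E}|u_j-u_{j-1}|^2\lesssim\mathcal{E}(U)$.

We expand $u_j$ in Walsh characters, indexed by the finite sets $S$ of digits.
If $S$ is nonempty and its last digit lies in the block $i(S)$, then
$\hat u_j(S)=0$ for $j<i(S)$. The change from $\om$ to $\om^k$ affects the
character of $S$ only if $k\ge j-i(S)+1$. Since $k$ runs over powers of $2$,
Hardy's inequality yields
\[
  \Sigma\lesssim\sum_{S\ne\emptyset}\sum_{j\ge i(S)}\frac{|\hat u_j(S)|^2}{(j-i(S)+1)^2}
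  \lesssim\sum_S\sum_j|\hat u_j(S)-\hat u_{j-1}(S)|^2\lesssim\mathcal{E}(U).
\]
Hence $[u\circ f]_Z\lesssim[u]_Z$.

\emph{Step}~3. $N_*(f)=\infty$.
Let $u:Z\to\ell^1$ have as its coordinates the functions $\one_{Q_\om}$, where
$\om$ has between $1$ and $m$ blocks. Then
$[u]_Z^2\lesssim\sum_\om w(Q_\om)\simeq m$. If $\om$ has $j\le m$ blocks, then
$u\circ f$ is constant on $R_{\om,k}$ and on $R'_{\om,k}$, and the two values
have distance $2k$. Consequently,
\[
  [u\circ f]_Z^2\gtrsim\sum_{\om,k}k^2w(R_{\om,k})
  \simeq\sum_{j\le m}\log j\simeq m\log m.\qedhere
\]
\end{proof}

\begin{remark}
The same dichotomy holds on the real line. By Proposition~\ref{prop-critical},
(a) and (c) in Theorem~\ref{thm-Rn} are equivalent for $W^{\theta,2}(\R)$ if
$\theta\ge\frac12$. For $\theta<\frac12$, transfer the above mapping to $[0,1]$
by binary expansions, and extend it by the identity. In this range,
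\[
  [u]_\R^2\simeq\sum_I|I|^{-2\theta}|\langle u,h_I\rangle|^2,
\]
where $\{h_I\}$ is the orthonormal Haar system, see Triebel~\cite[Chapter~2]{Tr}.
Composition with $f$ only changes the coefficients with $I\subset[0,1]$. Their
contribution is comparable to $\mathcal{E}(U)$, so $N(f)<\infty$ by Step~2.

Let $u$ be as in Step~3, and let $u^j$ consist of its coordinates with $j$
blocks. Then
\[
  \|u^j(\,\cdot+h)-u^j\|_{L^2(\R)}\lesssim2^{-\theta n_j}\min\{1,2^{n_j}|h|\}^{1/2},
\]
and Young's inequality gives $[u]_\R^2\lesssim m$. The lower bound in Step~3
remains valid. Mollifying $u$ and using Fatou's lemma, we get $N_*(f)=\infty$.
Thus (a) holds while (c) fails.
\end{remark}

\end{document}
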